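\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bbm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\allowdisplaybreaks

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\zz}{\mathcal Z}
\newcommand{\ztriv}{\zz^{\mathrm{triv}}}
\newcommand{\ztv}{\zz^{\mathrm{TV},\Ss}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
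\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\tcoev}{\widetilde{\operatorname{coev}}}
\newcommand{\ur}{^{\nearrow}}
\newcommand{\ul}{^{\nwarrow}}
\newcommand{\dr}{^{\searrow}}
\newcommand{\dl}{^{\swarrow}}
\newcommand{\jb}{\bar\jmath}

\begin{document}

\title{Orbifold data from internal Homs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a common short proof of the two main theorems of Carqueville, Runkel and
Schaumann on orbifolds of Reshetikhin--Turaev theory:
(i) the Turaev--Viro TQFT of a spherical fusion category is an orbifold of the trivial
defect TQFT, and
(ii) a ribbon crossed $G$-category determines an orbifold datum in its neutral component.
In both cases the datum consists of the internal Homs $[m,m]$ and $[m,m\ot m]$ of an
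object~$m$. We derive all ten orbifold conditions from one resolution of the identity,
without $F$-symbols and without the graphical calculus of crossed categories.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The Reshetikhin--Turaev theory of a modular tensor category~$\C$ extends to a
TQFT~$\zz^\C$ on bordisms with line and surface defects \cite{CRS2}. An \textsl{orbifold
datum}~$\A$ is a choice of defect labels for the strata dual to a triangulation, such that
the value of~$\zz^\C$ does not depend on the triangulation. It gives rise to a new
TQFT~$\zz^\C_\A$ \cite{CRS1}. Algebraically, $\A$ consists of an algebra~$A$, a
bimodule~$T$, two maps $\alpha,\bar\alpha$ and two normalisations. These obey ten
identities, which make sense in any ribbon category.

Carqueville, Runkel and Schaumann \cite{CRS3} showed that this notion covers both state
sums and the gauging of finite groups. With $\ztriv:=\zz^{\vect}$, their main results are
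the following.

\medskip\noindent
\textbf{Theorem A. }
Each spherical fusion category~$\Ss$ determines an orbifold datum~$\A^\Ss$ for~$\ztriv$,
and $\ztriv_{\A^\Ss}$ is monoidally isomorphic to the Turaev--Viro TQFT~$\ztv$.

\medskip\noindent
\textbf{Theorem B. }
If $G$ is a finite group and the ribbon fusion category~$\B$ is the neutral component of a
ribbon crossed $G$-category $\bigoplus_g\B_g$, then each choice of simple objects
$m_g\in\B_g$ determines an orbifold datum~$\A^m$ in~$\B$.

\medskip

In \cite{CRS3} the two data are treated separately, one family of identities at a time.
The first is expanded in $F$-symbols, and the second is handled with string diagrams in
crossed categories. In this paper we obtain the same two data from a single statement,
Theorem~\ref{thm:main}. It concerns a ribbon category~$\B$ which sits centrally inside a
pivotal category~$\D$, so that $\D$ has internal Homs $[X,Y]\in\B$.

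\medskip\noindent
\textbf{Theorem C. }
Let $(m_i,w_i)$ be a complete family of weighted objects of~$\D$
(Definition~\ref{def:complete}), and let $m=\bigoplus_i m_i$. Then $A=[m,m]$ and
$T=[m,m\ot m]$ are part of an orbifold datum in~$\B$.

\medskip

Completeness is a resolution of the identity. It implies that composition identifies
$[X,m]\ot_A[m,Y]$ with $[X,Y]$. The maps $\alpha,\bar\alpha$ and their four partial
transposes each compare two such descriptions of the same internal Hom, so six of the ten
identities become the one-line computation~\eqref{eq:oneline}. Each of the other four
takes one application of completeness. For Theorem~A we take all simple objects of~$\Ss$,
weighted by their dimensions (Section~\ref{sec:TV}). For Theorem~B we take the~$m_g$,
weighted by their inverse dimensions (Section~\ref{sec:G}). In both cases completeness is
immediate.

\smallskip

The ingredients have a history. Algebras of the form $[m,m]$ go back to Ostrik \cite{Os}.
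The interchange law~\eqref{eq:inter} is that of the braided-enriched monoidal categories
of Morrison and Penneys \cite{MP}, and our bending maps are versions of the traciator of
Henriques, Penneys and Tener \cite{HPT}. For $\B=\vect$, resolving the identity to prove
invariance of a state sum is a standard method \cite{BW,KB,TVir}. A connection between
orbifold data and enriched categories was anticipated in \cite{MR}. The closest result is
due to Mulevi\v{c}ius \cite{Mu}, who relates orbifold data in a modular category to
spherical fusion categories enriched over it. His construction passes through condensation
inversion, Morita transport and ribbon Frobenius functors, with a Kirby colour in the role
of our weighted family. Theorem~A has been placed in a 3-categorical setting in \cite{CM},
and the line defects of~$\A^m$ are determined in \cite{HPRW,CH}. What we add is the direct
and simultaneous verification of the orbifold conditions.

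From \cite{CRS3} we use only definitions and conventions. We take as given the
constructions that occur in the statement of Theorem~A: the defect TQFT \cite{CRS2}, its
orbifolds \cite{CRS1}, and the Turaev--Viro TQFT \cite{TV,BW,TVir}.

\medskip

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero, and $\vect$
is the category of finite-dimensional vector spaces over it.

\section{Orbifold data and orbifold TQFTs}
\label{sec:background}

This section writes out the definitions to which the theorems refer.

\medskip\noindent
\textbf{\textsl{Conventions. }}
Pivotal categories are taken to be strict, with duality maps
\begin{align*}
\ev_X&\colon X^*\ot X\to\one\,, & \coev_X&\colon\one\to X\ot X^*\,,\\
\tev_X&\colon X\ot X^*\to\one\,, & \tcoev_X&\colon\one\to X^*\ot X\,.
\end{align*}
Identity morphisms are denoted~$1$. In a braiding $c_{X,Y}\colon X\ot Y\to Y\ot X$, and in
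its inverse, the strand~$X$ passes over~$Y$.

\subsection{Special orbifold data in ribbon categories}

Let $(A,\mu,\eta,\Delta,\eps)$ be a symmetric Frobenius algebra in a ribbon category~$\B$.
We assume that it is $\Delta$-separable, $\mu\circ\Delta=1$, and we fix a bimodule
automorphism~$\psi$ of~$A$. If $V=M\ot N$ for a right module~$M$ and a left module~$N$,
then $M\ot_AN$ is described by the projector
\[
p_V:=(\rho_M\ot\rho_N)\circ\big(1\ot(\Delta\circ\eta)\ot1\big)\,.
\]
We write $\Psi_V\in\End(V)$ for the action of $\psi^2\circ\eta$ on~$N$. It commutes
with~$p_V$, and on the image of~$p_V$ one may equally well act on~$M$.

An $A$-$(A\ot A)$-bimodule~$T$ has a left action~$\rho_0$ and two right actions
$\rho_1,\rho_2$. The latter commute with~$\rho_0$ and satisfy
\begin{equation}\label{eq:bimod}
\rho_1\circ(\rho_2\ot1)=\rho_2\circ(\rho_1\ot1)\circ(1\ot c_{A,A})\,.
\end{equation}
Let $\psi_n\in\End(T)$ be the action of $\psi\circ\eta$ through~$\rho_n$, and let
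$\rho_n^*$ be the action on~$T^*$ dual to~$\rho_n$. We need six products of a right and a
left module:
\begin{align*}
V_1&=(T,\rho_2)\ot(T,\rho_0)\,, & W_1&=(T,\rho_1)\ot(T,\rho_0)\,,\\
V_2&=(T,\rho_1)\ot(T^*,\rho_1^*)\,, & W_2&=(T,\rho_2)\ot(T^*,\rho_2^*)\,,\\
V_3&=(T^*,\rho_0^*)\ot(T,\rho_0)\,, & W_3&=(T,\rho_2)\ot(T^*,\rho_1^*)\,.
\end{align*}
On $V_1$ and $W_1$ there remain the left action $\rho_0\ot1$ and three right actions, in
this order:
\begin{equation}\label{eq:outer}
\begin{aligned}
V_1&\colon\quad(\rho_1\ot1)\circ(1\ot c_{T,A})\,,\quad 1\ot\rho_1\,,\quad 1\ot\rho_2\,,\\
W_1&\colon\quad 1\ot\rho_1\,,\quad 1\ot\rho_2\,,\quad(\rho_2\ot1)\circ(1\ot c_{A,T}^{-1})\,.
\end{aligned}
\end{equation}
By the bimodule relations these actions commute with $p$ and~$\Psi$.

Given $\alpha\colon V_1\to W_1$ and $\bar\alpha\colon W_1\to V_1$, we set
$\alpha_1:=\alpha$ and $\bar\alpha_1:=\bar\alpha$. Their partial transposes
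$\alpha_k\colon V_k\to W_k$ and $\bar\alpha_k\colon W_k\to V_k$ are
\begin{align*}
\alpha_2&:=(1\ot\tev_T\ot1)\circ(\alpha\ot c_{T^*,T^*})\circ(1\ot\coev_T\ot1)\,,\\
\bar\alpha_2&:=(1\ot\tev_T\ot1)\circ(\bar\alpha\ot c^{-1}_{T^*,T^*})\circ(1\ot\coev_T\ot1)\,,\\
\alpha_3&:=(\ev_T\ot1\ot1)\circ(1\ot\alpha\ot1)\circ(1\ot1\ot\coev_T)\,,\\
\bar\alpha_3&:=(1\ot1\ot\tev_T)\circ(1\ot\bar\alpha\ot1)\circ(\tcoev_T\ot1\ot1)\,.
\end{align*}

\begin{definition}\label{def:sod}
A \textsl{special orbifold datum} in~$\B$ is a tuple $(A,T,\alpha,\bar\alpha,\psi,\phi)$
as above, with $\phi\in\End(\one)^\times$, which satisfies the following conditions.
\begin{enumerate}
\item \textsl{Module maps.} The maps $\alpha$ and $\bar\alpha$ intertwine the left action
and the actions~\eqref{eq:outer}. They are unchanged by composing with the projectors~$p$
on either side.
\item \textsl{Pentagon.}
\begin{multline}\label{eq:P}
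(\alpha\ot1)\circ(1\ot c_{T,T}^{-1})\circ(\alpha\ot1)\\
=(1\ot\alpha)\circ(\alpha\ot1)\circ(1\ot1\ot\psi_0^2)\circ(1\ot\alpha)\,.
\end{multline}
\item \textsl{Lunes.} For $k=1,2,3$,
\begin{equation}\label{eq:L}
\bar\alpha_k\circ\Psi_{W_k}\circ\alpha_k=\Psi_{V_k}^{-1}\circ p_{V_k}\,,\qquad
\alpha_k\circ\Psi_{V_k}\circ\bar\alpha_k=\Psi_{W_k}^{-1}\circ p_{W_k}\,.
\end{equation}
\item \textsl{Bubbles.} For $\{n,n'\}=\{1,2\}$,
\begin{align}
\tev_T\circ(\rho_0\ot1)\circ(1\ot\psi_1^2\psi_2^2\ot1)\circ(1\ot\coev_T)
&=\phi^{-2}\,\eps\circ\psi^2\,,\label{eq:B0}\\
\ev_T\circ(1\ot\rho_n)\circ(1\ot\psi_0^2\psi_{n'}^2\ot1)\circ(\tcoev_T\ot1)
&=\phi^{-2}\,\eps\circ\psi^2\,.\label{eq:B1}
\end{align}
\end{enumerate}
\end{definition}

This is \cite[Def.\,3.4]{CRS3} with the string diagrams written as formulas. The ten
identities are also listed as (O1)--(O8) in \cite{MR}, whose~$\phi$ is our~$\phi^2$.

\subsection{The orbifold construction}
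\label{subsec:orbifold}

A special orbifold datum for a defect TQFT~$\zz$ is a set of labels
$\A=(A,T,\alpha,\bar\alpha,\psi,\phi)$ for which~$\zz$ is invariant under ten moves
between decorated 3-balls. These are one 2-3 move, six lune moves and three bubble moves
\cite[Def.\,3.13]{CRS1}. We use the normalisation of~$\phi$ in \cite[Sect.\,2.2]{CRS3}.

Let $t$ be a triangulation of a bordism~$M$ with totally ordered vertices. In the dual
stratification, label the 2-strata by~$A$ and the 1-strata by~$T$. Label each 0-stratum by
$\alpha$ or~$\bar\alpha$, according to the sign of its tetrahedron. Insert $\psi^2$
and~$\phi^2$ on the interior 2- and 3-strata, and $\psi$ and~$\phi$ on those that meet the
boundary. Call the result $M^{t,\A}$. By \cite[Sect.\,3]{CRS1}, the maps $\zz(M^{t,\A})$
for cylinders $M=\Sigma\times[0,1]$ form a projective system. Its limit
is~$\zz_\A(\Sigma)$, and for general~$M$ the maps $\zz(M^{t,\A})$ induce~$\zz_\A(M)$.

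\section{Orbifold data from complete families}
\label{sec:main}

In this section we state and prove Theorem~C. A reader interested only in Theorem~A may
take $\B=\vect$. The elements below are then ordinary vectors, and the braidings can be
ignored.

\subsection{Elements of internal Homs}

Let $\D$ be an additive $\Bbbk$-linear pivotal category with $\End(\one)=\Bbbk$. Let
$\B\subset\D$ be a full additive pivotal subcategory with a braiding~$c$ that makes it
ribbon. We assume:
\begin{itemize}
\item[(H1)] Every $X\in\D$ is a direct sum $R(X)\oplus X^\perp$, where $R(X)\in\B$ and
$\Hom(U,X^\perp)=0=\Hom(X^\perp,U)$ for all $U\in\B$.
\item[(H2)] The braiding extends to isomorphisms $c_{X,U}\colon X\ot U\to U\ot X$, natural
in $X\in\D$ and $U\in\B$, which satisfy both hexagon identities.
\end{itemize}
We define $[X,Y]:=R(X^*\ot Y)$.

An \textsl{element} $x\in P$ of an object $P\in\B$ is a morphism $|x|\to P$ from some
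object $|x|\in\B$, called its \textsl{degree}. By (H1), an element $x\in[X,Y]$ is the same
as a morphism $x\colon X\ot|x|\to Y$ in~$\D$. Morphisms $X\to Y$ are the elements of
degree~$\one$. For $x\in[X,Y]$, $y\in[Y,Z]$ and $h\in[X,X]$ we put
\begin{align*}
xy&:=y\circ(x\ot1)\,, & 1_Z\bt x&:=1_Z\ot x\,,\\
\tr h&:=\tcoev_X\,(1\bt h)\,\ev_X\,, & x\bt1_Z&:=(x\ot1_Z)\circ(1_X\ot c_{Z,|x|})\,.
\end{align*}
Thus \textsl{products of elements are read from left to right}, and
$\tr h\in[\one,\one]=\one$. From now on, $\ot$ between elements denotes their tensor
product in~$\B$. One may picture~$x$ as a coupon with an extra leg~$|x|$ that runs to the
right underneath all other strands.

The product is associative. By the hexagon identities, $1\bt-$ and $-\bt1$ preserve
products and are compatible with tensor products of objects. All these operations are
natural in the degrees. Hence an expression in elements defines a morphism in~$\B$, whose
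source has one tensor factor for each letter, in the order written. To change the order of
two letters we have the \textsl{interchange law}
\begin{equation}\label{eq:inter}
(1\bt y)(x\bt1)=\big((x\bt1)(1\bt y)\big)\circ c_{|y|,|x|}\,,
\end{equation}
which is the naturality of $c_{-,|x|}$ applied to~$y$. If $x$ or~$y$ has degree~$\one$, no
braiding appears and we write $x\bt y$ for either side. In particular, the zigzag
identities can be used as usual.

The decomposition in (H1) is compatible with duals, so $[X,Y]^*=[Y,X]$. Restricting the two
evaluation maps of $X^*\ot Y$ gives, for $x\in[X,Y]$ and $y\in[Y,X]$,
\begin{equation}\label{eq:dual}
\tev_{[X,Y]}(x\ot y)=\tr(xy)\,,\qquad\ev_{[X,Y]}(y\ot x)=\tr(yx)\,.
\end{equation}

Fix an object~$m$. For any~$X$ we write the coevaluation $\one\to[X,m]\ot[m,X]$ as
$\sum v^\vee\ot v$, and similarly with other letters. The object~$X$ will be clear from the
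context. A zigzag identity reads $\sum v^\vee\tr(vh)=h$ for $h\in[X,m]$. It implies the
\textsl{sliding rule}
\begin{equation}\label{eq:slide}
\sum g\,v^\vee\ot v=\sum v^\vee\ot v\,g\qquad\text{for }g\in[X,Y]\,,
\end{equation}
because both sides give~$gh$ when their second factor is paired with $h\in[Y,m]$.

\subsection{The datum of a complete family}

\begin{definition}\label{def:complete}
Let $(m_i)$ be finitely many objects of~$\D$ with weights $w_i\in\Bbbk^\times$. Put
$m:=\bigoplus_im_i$ and $w:=\bigoplus_iw_i1_{m_i}$. The family is \textsl{complete} if:
\begin{itemize}
\item[(H3)] $\End(m_i)=\Bbbk$, and $[m_i,m_j]=0$ for $i\neq j$. The left and right
dimensions of~$m_i$ have a common value $d_i\neq0$, and $\delta:=\sum_iw_id_i\neq0$.
\item[(H4)] For every $X\in\D$ we have $\sum v^\vee\,w\,v=1_X$.
\end{itemize}
\end{definition}

We fix square roots of the~$w_i$ and of~$\delta$. By (H3), $w$ and $w^{1/2}$ commute with
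all elements of $[m,m]$.

\begin{theorem}\label{thm:main}
For every complete family, the following is a special orbifold datum in~$\B$. Here
$a,b\in A$ and $x,y\in T$.
\begin{gather*}
A=[m,m]\,,\qquad\mu(a\ot b)=ab\,,\qquad\eta=1_m\,,\qquad\eps(a)=\tr(aw^{-1})\,,\\
T=[m,m\ot m]\,,\qquad\rho_0(a\ot x)=ax\,,\\
\rho_1(x\ot a)=x(a\bt1)\,,\qquad\rho_2(x\ot a)=x(1\bt a)\,,\\
\alpha(x\ot y)=\sum x(1\bt y)(v^\vee\bt1)\ot v\,,\qquad
\bar\alpha(x\ot y)=\sum x(y\bt1)(1\bt v^\vee)\ot v\,,\\
\psi(a)=w^{1/2}a\,,\qquad\phi=\delta^{-1/2}\,.
\end{gather*}
\end{theorem}

We first check that these data are of the required type. By~\eqref{eq:dual} the pairing
$\eps\circ\mu$ is nondegenerate, so $A$ is a Frobenius algebra. It is symmetric, since both
maps $A\to A^*=A$ induced by the pairing are multiplication by the central
element~$w^{-1}$. The copairing is
\begin{equation}\label{eq:copair}
\Delta\circ\eta=\sum v^\vee\ot wv\,,
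\end{equation}
because $\sum v^\vee\eps(wvb)=\sum v^\vee\tr(vb)=b$. So (H4) for $X=m$ says
$\mu\circ\Delta\circ\eta=\eta$, which is $\Delta$-separability. The map~$\psi$ is a
bimodule automorphism because $w^{1/2}$ is central. Relation~\eqref{eq:bimod} is the
interchange law.

Below, $x,y,z$ denote elements of~$T$, and $\xi,\zeta$ denote elements of
$T^*=[m\ot m,m]$. By~\eqref{eq:dual}, the dual actions $\rho_0^*,\rho_1^*,\rho_2^*$ are
given by $\xi a$, $(a\bt1)\xi$ and $(1\bt a)\xi$.

\subsection{Joining two vertices}

An outermost input~$m$ of an element~$f$ can be bent upwards, and an outermost output~$m$
of an element~$g$ can be bent downwards:
\begin{align*}
f\ur&:=(1\bt\coev_m)(f\bt1)\,, & g\dr&:=(g\bt1)(1\bt\tev_m)\,,\\
f\ul&:=(\tcoev_m\bt1)(1\bt f)\,, & g\dl&:=(1\bt g)(\ev_m\bt1)\,.
\end{align*}
In the first line $f\in[X\ot m,Y]$ and $g\in[Y,X\ot m]$. In the second line
$f\in[m\ot X,Y]$ and $g\in[Y,m\ot X]$. All four operations are invertible by the zigzag
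identities.

\begin{lemma}\label{lem:bend}
We have $\tr(f\ur g\dr)=\tr(fg)$ and $\tr(f\ul g\dl)=\tr(fg)$. Thus mirror-image bendings
are inverse transposes of one another.
\end{lemma}

\begin{proof}
The element $f\ul g\dl$ is the left partial trace of~$fg$ over~$m$, which gives the second
identity. For the first, let $a\in A$ be the left partial trace of~$fg$ over~$X$. Then
$\tr(fg)=\tr a$, while $\tr(f\ur g\dr)$ is the right trace $\coev_m(a\bt1)\tev_m$.

So we must compare two morphisms from $A=\bigoplus_i[m_i,m_i]$ to~$\one$. The space
\[
\Hom([m_i,m_i],\one)\cong\Hom(m_i^*\ot m_i,\one)\cong\End(m_i)
\]
is one-dimensional, and both morphisms send $1_{m_i}$ to $d_i\neq0$. Hence they agree.
Left and right transposes coincide in a pivotal category, so the last claim holds for both
pairings in~\eqref{eq:dual}.
\end{proof}

Let $V$ be one of the six objects $V_k,W_k$. Joining its two factors along the strand on
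which $A$ acts gives a map $j_V\colon V\to[X,Y]$. The mirror image of this map is a map
$\jb_V\colon V^*\to[Y,X]$. Explicitly:
\begin{center}
\begin{tabular}{llll}
\toprule
$V$ & $j_V$ & $\jb_V$ & $j_V$ after bending\\
\midrule
$V_1$ & $x\ot y\mapsto x(1\bt y)$ & $\xi\ot\zeta\mapsto(1\bt\xi)\zeta$ & $x\dl y$\\
$W_1$ & $x\ot y\mapsto x(y\bt1)$ & $\xi\ot\zeta\mapsto(\xi\bt1)\zeta$ & $x\dr y$\\
\addlinespace
$V_2$ & $x\ot\xi\mapsto x(\xi\ur\bt1)$ & $y\ot\zeta\mapsto(y\dr\bt1)\zeta$ & $x\dr\xi\ur$\\
$W_2$ & $x\ot\xi\mapsto x(1\bt\xi\ul)$ & $y\ot\zeta\mapsto(1\bt y\dl)\zeta$ & $x\dl\xi\ul$\\
\addlinespace
$V_3$ & $\xi\ot x\mapsto\xi x$ & $\zeta\ot y\mapsto\zeta y$ & $\xi x$\\
$W_3$ & $x\ot\xi\mapsto(x\bt1)(1\bt\xi)$ & $y\ot\zeta\mapsto(1\bt y)(\zeta\bt1)$ & $x\dl\xi\ur$\\
\bottomrule
\end{tabular}
\end{center}
For each~$k$ the maps $j_{V_k}$ and $j_{W_k}$ have the same target. For $k=1,2,3$ it is,
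respectively,
\[
[m,m\ot m\ot m]\,,\qquad[m,m\ot m^*\ot m]\,,\qquad[m\ot m,m\ot m]\,.
\]
Let $j_V^\dagger\colon[X,Y]\to V$ be the transpose of~$\jb_V$, so that
$\tev_V(j_V^\dagger(h)\ot u)=\tr(h\,\jb_V(u))$ for $u\in V^*$.

\begin{lemma}\label{lem:glue}
For each of the six objects~$V$,
\[
j_V\circ\Psi_V\circ j_V^\dagger=1\,,\qquad\Psi_V\circ j_V^\dagger\circ j_V=p_V\,.
\]
\end{lemma}

\begin{proof}
Bend the legs as in the last column of the table. This identifies~$V$, together with its
two $A$-actions, with an object $[X,m]\ot[m,Y]$, and it turns~$j_V$ into the product
$j(f\ot g)=fg$. The mirror-image bendings turn~$\jb_V$ into the product
$[Y,m]\ot[m,X]\to[Y,X]$. By Lemma~\ref{lem:bend}, $j_V^\dagger$ becomes the transpose of
the latter, which is $j^\dagger(h)=\sum hv^\vee\ot v$. Now (H4), \eqref{eq:slide}
and~\eqref{eq:copair} give
\begin{gather*}
(j\circ\Psi\circ j^\dagger)(h)=\sum hv^\vee wv=h\,,\\
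(\Psi\circ j^\dagger\circ j)(f\ot g)=\sum fgv^\vee\ot wv=\sum fv^\vee\ot wvg=p(f\ot g)\,.
\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{lem:flip}
For $k=1,2,3$ we have $\alpha_k=j_{W_k}^\dagger\circ j_{V_k}$ and
$\bar\alpha_k=j_{V_k}^\dagger\circ j_{W_k}$.
\end{lemma}

\begin{proof}
A map $F\colon V\to W$ is determined by $\langle F\rangle:=\tev_W\circ(F\ot1_{W^*})$. It
equals $j_W^\dagger\circ j_V$ precisely if
$\langle F\rangle(u\ot u')=\tr(j_V(u)\,\jb_W(u'))$. We compute $\langle F\rangle$ in each
case and compare with the table.

\smallskip\noindent
\textsl{Case $k=1$.} Summing over~$v$ in the definitions of $\alpha$ and~$\bar\alpha$ gives
the required formulas
\begin{equation}\label{eq:tet}
\begin{aligned}
\langle\alpha\rangle(x\ot y\ot\xi\ot\zeta)&=\tr\big(x(1\bt y)(\xi\bt1)\zeta\big)\,,\\
\langle\bar\alpha\rangle(x\ot y\ot\xi\ot\zeta)&=\tr\big(x(y\bt1)(1\bt\xi)\zeta\big)\,.
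\end{aligned}
\end{equation}

\noindent
\textsl{Case $k=2$.} Straightening the $T$-strand in the definitions of $\alpha_2$
and~$\bar\alpha_2$ gives
\[
\langle\alpha_2\rangle=\langle\alpha\rangle\circ(1\ot c_{T,T^*}^{-1}\ot1)\,,\qquad
\langle\bar\alpha_2\rangle=\langle\bar\alpha\rangle\circ(1\ot c_{T^*,T}\ot1)\,.
\]
These braidings exchange the heights of the two middle vertices in~\eqref{eq:tet}. Indeed,
substitute $y=(\coev_m\bt1)(1\bt y\dl)$ in the first line and
$y=(1\bt\tcoev_m)(y\dr\bt1)$ in the second. Then $y$ and~$\xi$ stand side by side,
and~\eqref{eq:inter} yields
\begin{align*}
\big((1\bt y)(\xi\bt1)\big)\circ c_{|y|,|\xi|}^{-1}&=(\xi\ur\bt1)(1\bt y\dl)\,,\\
\big((y\bt1)(1\bt\xi)\big)\circ c_{|\xi|,|y|}&=(1\bt\xi\ul)(y\dr\bt1)\,.
\end{align*}
Multiplying by~$x$ on the left and by~$\zeta$ on the right, and taking the trace, gives the
claim.

\smallskip\noindent
\textsl{Case $k=3$.} A zigzag identity gives
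\begin{align*}
\langle\alpha_3\rangle(\xi\ot x\ot y\ot\zeta)
&=(\ev_T\ot\tev_T)\big(\xi\ot\alpha(x\ot y)\ot\zeta\big)\\
&=\tr\big(\xi x(1\bt y)(\zeta\bt1)\big)\,.
\end{align*}
By the definition of~$\bar\alpha_3$ and the sliding rule,
\[
\bar\alpha_3(x\ot\xi)=\sum v^\vee\ot v(x\bt1)(1\bt\xi)
=\sum(x\bt1)(1\bt\xi)v^\vee\ot v\,.
\]
Pairing this with $\zeta\ot y$ gives $\tr\big((x\bt1)(1\bt\xi)\zeta y\big)$, as required.
\end{proof}

\subsection{The orbifold conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through Definition~\ref{def:sod}.

\smallskip\noindent
\textsl{Module maps.} Let $A$ act on $[m,m\ot m\ot m]$ by multiplication from the left, and
from the right on each of the three outputs. Then $j=j_{V_1}$ and $j=j_{W_1}$ intertwine
all four actions. For the two actions in~\eqref{eq:outer} that contain a braiding this
is~\eqref{eq:inter}, and for the others it is associativity.

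By Lemma~\ref{lem:glue}, $j\circ p=j$ and $p\circ j^\dagger=j^\dagger$, and
$\Psi\circ j^\dagger$ is the inverse of~$j$ on the image of~$p$. Since $p$ and~$\Psi$
commute with the actions, $j^\dagger$ intertwines them as well. Condition~(i) now follows
from Lemma~\ref{lem:flip}.

\smallskip\noindent
\textsl{Lunes.} Let $\{V,W\}=\{V_k,W_k\}$, in either order. By Lemma~\ref{lem:glue},
\begin{equation}\label{eq:oneline}
(j_V^\dagger\circ j_W)\circ\Psi_W\circ(j_W^\dagger\circ j_V)=j_V^\dagger\circ j_V
=\Psi_V^{-1}\circ p_V\,.
\end{equation}
By Lemma~\ref{lem:flip}, these are the six identities~\eqref{eq:L}.

\smallskip\noindent
\textsl{Pentagon.} Put $P:=x(1\bt y)(1\bt1\bt z)$. We show that both sides of~\eqref{eq:P}
send $x\ot y\ot z$ to
\begin{equation}\label{eq:common}
\sum_{u,v}P\,(u^\vee\bt1\bt1)(v^\vee\bt1)\ot v\ot u\,.
\end{equation}
The left-hand side gives
\[
\sum_{u,v}x(1\bt y)(u^\vee\bt1)(1\bt z)(v^\vee\bt1)\ot v\ot u\,,
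\]
where $c_{T,T}^{-1}$ has moved~$z$ over~$u$. Applying~\eqref{eq:inter} to
$(u^\vee\bt1)(1\bt z)$ moves~$z$ over~$u^\vee$ as well. By naturality the braiding of~$z$
with the coevaluation $\sum u^\vee\ot u$ can then be removed, and we
obtain~\eqref{eq:common}.

The right-hand side gives
\[
\sum_{s,t,u}P\,(1\bt s^\vee\bt1)(t^\vee\bt1)\ot t\,(1\bt ws)(u^\vee\bt1)\ot u\,.
\]
The sliding rule for $\sum t^\vee\ot t$ and $g=(1\bt ws)(u^\vee\bt1)$ turns this into
\[
\sum_{s,u,v}P\,(1\bt s^\vee ws\bt1)(u^\vee\bt1\bt1)(v^\vee\bt1)\ot v\ot u\,,
\]
which is~\eqref{eq:common} by (H4).

\smallskip\noindent
\textsl{Bubbles.} The right-hand sides of \eqref{eq:B0} and~\eqref{eq:B1} send~$a$ to
$\delta\tr a$. For $n=1$, the left-hand side of~\eqref{eq:B1} sends~$a$ to
\[
\sum\tr\big(v^\vee wv\,(a\bt w)\big)=\tr(a\bt w)=\delta\tr a\,.
\]
For $n=2$ we get $\tr(w\bt a)=\delta\tr a$ in the same way.

The left-hand side of~\eqref{eq:B0} sends~$a$ to $\sum\tr(a\,z(w\bt w)z^\vee)$, where
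$\sum z\ot z^\vee:=\coev_T$. By Lemma~\ref{lem:bend}, $\sum z\dl\ot(z^\vee)\ul$ is the
coevaluation $\sum v^\vee\ot v$ for $X=m^*\ot m$. Hence by (H4),
\[
\sum z(w\bt w)z^\vee=\sum(\coev_m\bt1)(w\bt v^\vee wv)(\tev_m\bt1)=\delta\,1_m\,,
\]
which proves~\eqref{eq:B0}.
\end{proof}

\section{Turaev--Viro state sums}
\label{sec:TV}

We now deduce Theorem~A. Let $\Ss$ be a spherical fusion category, and let $I$ be a set of
representatives of its simple objects. Their dimensions~$d_i$ are non-zero
\cite[Prop.\,4.8.4]{EGNO}, and so is $\dim\Ss=\sum_id_i^2$ \cite[Thm.\,2.3]{ENO}.

\subsection{The state sum}
\label{subsec:statesum}

We recall $\ztv$ from \cite{BW,TVir} for triangulations with ordered vertices, with the
orientation conventions of \cite[Sect.\,4.1]{CRS3}. (The opposite conventions amount to
replacing~$\Ss$ by~$\Ss^{\mathrm{op}}$.)

A \textsl{colouring}~$\kappa$ assigns an element of~$I$ to each edge. To a triangle
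$a<b<c$ it assigns the space
\[
H_{abc}:=\Hom_\Ss(\kappa_{ab}\ot\kappa_{bc},\kappa_{ac})\,,
\]
whose dual is identified with $\Hom_\Ss(\kappa_{ac},\kappa_{ab}\ot\kappa_{bc})$ by the
trace. To a positive or negative tetrahedron $0<1<2<3$ it assigns, respectively, the
functional
\begin{equation}\label{eq:TVtet}
\begin{aligned}
&\tr\big(x\circ(1\ot y)\circ(\xi\ot1)\circ\zeta\big)
&&\text{on }H_{013}\ot H_{123}\ot H_{012}^*\ot H_{023}^*\,,\\
&\tr\big(x\circ(y\ot1)\circ(1\ot\xi)\circ\zeta\big)
&&\text{on }H_{023}\ot H_{012}\ot H_{123}^*\ot H_{013}^*\,,
\end{aligned}
\end{equation}
where the arguments are $x,y,\xi,\zeta$ and all operations are those of~$\Ss$.

For a triangulated surface $(\Sigma,\tau)$, let $E_\tau$ be the direct sum over all
colourings of the tensor product of the spaces $H_{abc}$ or~$H_{abc}^*$, according to the
orientation of each triangle. Let $(M,t)\colon(\Sigma,\tau)\to(\Sigma',\tau')$ be a
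triangulated bordism with $n$ interior vertices. Contracting the
functionals~\eqref{eq:TVtet} along the interior triangles gives a map
$K_\kappa\colon E_\tau\to E_{\tau'}$ for each colouring of~$t$. Set
\[
K_t:=(\dim\Ss)^{-n}\sum_\kappa\Big(\prod_{e\text{ interior}}d_{\kappa(e)}\Big)K_\kappa\,.
\]
Choose square roots of the~$d_i$ and of $\dim\Ss$. Let $N_\tau$ be the automorphism
of~$E_\tau$ which acts on the summand~$\kappa$ by
\[
(\dim\Ss)^{-n_\tau/2}\prod_{e\text{ in }\tau}d_{\kappa(e)}^{1/2}\,,
\]
where $n_\tau$ is the number of vertices of~$\tau$.

The state sum of \cite{TVir} weights the edges and vertices of the incoming boundary like
interior ones, and gives no weight to those of the outgoing boundary. It is therefore the
map $K_t\circ N_\tau^2$. For cylinders these maps form a projective system with
limit~$\ztv(\Sigma)$, and in general they induce~$\ztv(M)$. Allowing more general skeleta,
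as in \cite{TVir}, does not change the limit, which is the image of the cylinder idempotent
for any one choice.

\subsection{The orbifold datum of a spherical fusion category}

Let $\D=\Ss^{\mathrm{op}}$, and let $\B\simeq\vect$ consist of the direct sums of copies
of~$\one$. Then (H1) holds with $R(X)$ the $\one$-isotypic part of~$X$, and (H2) holds with
the canonical isomorphisms $X\ot\one^{\oplus r}\cong\one^{\oplus r}\ot X$. We have
$[X,Y]=\Hom_\Ss(Y,X)$, and the product~$xy$ is the composite $x\circ y$ in~$\Ss$.

Take $m_i=i$ and $w_i=d_i$ for $i\in I$. Then (H3) holds with $\delta=\dim\Ss$. By
additivity it suffices to check (H4) for $X=i\in I$. In this case $[m,i]$ is spanned by the
inclusion $v\colon i\to m$, and $v^\vee$ is $d_i^{-1}$ times the projection. So
$v^\vee wv=1_i$.

Theorem~\ref{thm:main} now gives a special orbifold datum~$\A^\Ss$ in~$\vect$, with
\begin{gather*}
A=\bigoplus_{i\in I}\Bbbk\,1_i\,,\qquad\eps(1_i)=1\,,\qquad
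T=\bigoplus_{i,j,k\in I}\Hom_\Ss(i\ot j,k)\,,\\
\psi^2(1_i)=d_i1_i\,,\qquad\phi^2=(\dim\Ss)^{-1}\,.
\end{gather*}
By~\eqref{eq:tet}, the matrix elements of $\alpha$ and~$\bar\alpha$ are the
functionals~\eqref{eq:TVtet}. This is the datum of \cite[Prop.\,4.2]{CRS3}.

To view it as a datum for~$\ztriv$, we evaluate this TQFT on the labels at hand.

\begin{lemma}\label{lem:triv}
Consider stratified surfaces and bordisms labelled by $A,T,\alpha,\bar\alpha$.
\begin{enumerate}
\item The state space of a surface is the direct sum, over all colourings of its 1-strata
by~$I$, of the tensor product of the corresponding components of $T$ or~$T^*$ at its
0-strata.
\item The value of~$\ztriv$ on a bordism is the sum, over all colourings of its 2-strata
by~$I$, of the components of $\alpha$ and~$\bar\alpha$ contracted along the 1-strata. An
insertion of~$\psi$ on a stratum of colour~$i$ contributes a factor $d_i^{1/2}$, and an
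insertion of~$\phi$ contributes a factor~$\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition \cite[Sect.\,5]{CRS2}, each 2-stratum is replaced by a connected graph of
$A$-ribbons, attached to the adjacent 1-strata by the actions. One then applies the
Reshetikhin--Turaev functor, and passes to the images of the idempotents given by
cylinders. For~$\vect$, this functor contracts tensors along the graph, regardless of its
embedding. We have $\mu(1_i\ot1_j)=\delta_{i,j}1_i$ and $\Delta(1_i)=1_i\ot1_i$. Hence a
connected $A$-graph is the sum over $i\in I$ of the maps that project all of its ends
onto~$\Bbbk\,1_i$. This gives (ii) and, applied to cylinders, (i).
\end{proof}

\begin{proposition}\label{prop:triv}
The tuple $\A^\Ss$ is a special orbifold datum for~$\ztriv$.
\end{proposition}

\begin{proof}
The maps $\alpha$ and $\bar\alpha$ respect colours. By Lemma~\ref{lem:triv}(i) they are
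therefore vectors in the state spaces of the spheres around 0-strata, as labels must be.

Apply Lemma~\ref{lem:triv}(ii) to the two balls in each of the ten moves. Their 0- and
1-strata form the graphs on the two sides of the corresponding identity in
Definition~\ref{def:sod}. The projectors~$p$ express that two parallel lines share a
2-stratum. The interior disc in the 2-3 move or in a lune carries~$\psi^2$. The two discs
and the ball of a bubble carry $\psi^2$, $\psi^2$ and~$\phi^2$. The factors $\psi^{\mp2}$ on
the right-hand sides record the change in Euler characteristic of the 2-strata that meet
the boundary. Finally, a bubble acts by a scalar on each summand of~$A$, and $\eps$ detects
these scalars. So invariance under the ten moves is precisely
\eqref{eq:P}--\eqref{eq:B1}.
\end{proof}

\subsection{Comparison of the two TQFTs}

\begin{theorem}\label{thm:TV}
The maps $N_\tau$ induce a monoidal natural isomorphism $\ztv\cong\ztriv_{\A^\Ss}$.
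\end{theorem}

\begin{proof}
The 3-, 2-, 1- and 0-strata of $M^{t,\A^\Ss}$ correspond to the vertices, edges, triangles
and tetrahedra of~$t$. By Lemma~\ref{lem:triv}, $\ztriv$ assigns~$E_\tau$ to the surface
dual to~$\tau$, and each colouring contributes $K_\kappa$ times the point insertions of
Section~\ref{subsec:orbifold}. The interior insertions are the weights in~$K_t$. Those at
the boundary are $N_\tau$ and~$N_{\tau'}$. Hence
\[
\ztriv\big(M^{t,\A^\Ss}\big)=N_{\tau'}\circ K_t\circ N_\tau
=N_{\tau'}\circ\big(K_t\circ N_\tau^2\big)\circ N_\tau^{-1}\,.
\]
For cylinders, this says that the~$N_\tau$ form an isomorphism of projective systems. For
general~$M$, it says that the induced isomorphism of limits is natural. This isomorphism is
monoidal because $N_{\tau\sqcup\tau'}=N_\tau\ot N_{\tau'}$.
\end{proof}

Together with Proposition~\ref{prop:triv}, this proves Theorem~A.

\section{Crossed extensions of ribbon categories}
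\label{sec:G}

Let $G$ be a finite group. Let $\widehat\B=\bigoplus_{g\in G}\B_g$ be a $\Bbbk$-linear
ribbon crossed $G$-category with $\End(\one)=\Bbbk$, see \cite[Ch.\,VI]{Tu}. As in
\cite[Sect.\,5]{CRS3}, all $\B_g$ are non-zero, the group acts from the right by
functors~$\varphi(h)$, and the crossed braiding has components
\[
c_{X,Y}\colon X\ot Y\longrightarrow Y\ot\varphi(h)(X)\qquad\text{for }Y\in\B_h\,.
\]
Left and right dimensions in~$\widehat\B$ agree \cite{TVir2}.

Choose objects $m_g\in\B_g$ with $\End(m_g)=\Bbbk$ and dimension $d_g\neq0$. In the fusion
setting of Theorem~B, any simple objects will do.

\begin{theorem}\label{thm:G}
The neutral component $\B=\B_1$ contains a special orbifold datum~$\A^m$ with
\begin{gather*}
A=\bigoplus_{g\in G}m_g^*\ot m_g\,,\qquad
T=\bigoplus_{g,h\in G}m_{gh}^*\ot m_g\ot m_h\,,\\
\psi\big|_{m_g^*\ot m_g}=d_g^{-1/2}\,,\qquad\phi^2=|G|^{-1}\,.
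\end{gather*}
\end{theorem}

\begin{proof}
Take $\D=\widehat\B$. Then (H1) holds with $R(X)$ the neutral component of~$X$. Since
$\varphi(1)$ is the identity, the crossed braiding with objects of~$\B_1$ provides (H2).
Put $w_g:=d_g^{-1}$. For $g\neq h$ the object $m_g^*\ot m_h$ has no neutral component, so
(H3) holds with $\delta=|G|$.

By additivity it suffices to check (H4) for $X\in\B_g$. Then $[X,m]=X^*\ot m_g$ and
$[m,X]=m_g^*\ot X$, and
\[
\sum v^\vee wv=w_g\,(\tev_X\ot\tev_{m_g}\ot1_X)\circ(1_X\ot\coev_{X^*\ot m_g})
=w_gd_g\,1_X=1_X\,.
\]
Theorem~\ref{thm:main} applies, and $[m,m]$ and $[m,m\ot m]$ are the stated direct sums.
\end{proof}

This proves Theorem~B. To compare the remaining structure maps with \cite[Thm.\,5.1]{CRS3},
write $T_{g,h}$ for the summands of~$T$ and unfold the formulas of
Theorem~\ref{thm:main}. The product and the actions are contractions with~$\tev$, where for
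$\rho_1$ the algebra first passes under~$m_h$. The counit is $d_g\ev_{m_g}$ on the
summand~$g$. The component $T_{g,hk}\ot T_{h,k}\to T_{gh,k}\ot T_{g,h}$ of~$\alpha$
contracts $m_{hk}\ot m_{hk}^*$, inserts $\coev_{m_{gh}}$, and passes $T_{g,h}$
under~$m_k$. The map~$\bar\alpha$ is its mirror image. These are the maps of \cite{CRS3}.

\begin{remark}
Semisimplicity of $\B$ and $\widehat\B$ was not used. Theorem~\ref{thm:G} therefore also
contains the non-semisimple variant \cite[Rem.\,5.6]{CRS3}, with ``simple'' understood as
$\End(m_g)=\Bbbk$.
\end{remark}

\end{document}
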